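\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem*{example}{Example}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\def\R{{\mathbb R}}
\def\Exp{{\mathbb E}}
\def\spn{{\rm span}}
\def\dist{{\rm dist}}
\def\Id{{\rm Id}}
\def\tr{{\rm tr}\,}
\def\cut{{\rm cut}}
\def\T{{\mathcal T}}
\def\En{{\mathcal E}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hs}[1]{\|#1\|_{HS}}

\title{Superpolynomial instability of real phase retrieval at the injectivity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $A$ be an arbitrary real $(2n-1)\times n$ matrix whose rows have Euclidean norm at most one.
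We prove that for every $p>0$ and all $n\geq n_0(p)$, some $n\times n$ submatrix $A_T$ of $A$ satisfies
$$s_{\min}(A_T)\leq n^{-p}.$$
Consequently, no choice of $2n-1$ measurements makes real phase retrieval polynomially stable.
This is the superpolynomial form of a conjecture of Balan and Wang, who predicted exponential decay;
the exponential rate remains open. No randomness, incoherence or structure is assumed.
The proof follows the distances from rows to spans of other rows along a sequence of Schur complements.
\end{abstract}

\tableofcontents

\section{Introduction}

For a real $N\times n$ matrix $A$ and $T\subset[N]$, let $A_T$ be the submatrix formed by the rows
indexed by $T$. We are interested in the quantity
$$\omega(A):=\min_{|T|=n}s_{\min}(A_T),\qquad\mbox{where}\quad s_{\min}(B):=\inf_{x\in S^{n-1}}|Bx|.$$
It measures how stably $x$ can be recovered from $Ax$ when an adversary erases all but $n$ coordinates.

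The same quantity governs real phase retrieval, in which $\pm x$ has to be recovered from the absolute
values of the coordinates of $Ax$. Balan, Casazza and Edidin \cite{BCE} showed that this requires
$N\geq 2n-1$, and that for $N=2n-1$ it is possible exactly when $\omega(A)>0$.
The stability of the recovery was studied by Bandeira, Cahill, Mixon and Nelson \cite{BCMN}
and by Balan and Wang \cite{BW}; for $N=2n-1$, the optimal lower Lipschitz constant of the
measurement map equals $\omega(A)$. Balan and Wang conjectured that there are universal constants
$C>0$ and $\beta<1$ such that
\begin{equation}\label{eq:BW}
\omega(A)\leq C\beta^n
\end{equation}
for {\it every} $(2n-1)\times n$ matrix with rows of norm at most one
(see also \cite[Conjecture~20]{Rand}).

For random matrices the problem is by now well understood.
Rademacher and Shu \cite{RS} proved exponential decay in the Gaussian case.
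Shmalo \cite{Sh} found the rate $4^{-n+o(n)}$, H\"aggblom \cite{Ha} refined it,
and the papers \cite{YWS,WHY} extended it to subgaussian entries with a bounded density.
Exponential ill-conditioning is also known for some structured matrices, such as contiguous blocks of the
Fourier matrix \cite{Ba}.

Much less is available for arbitrary matrices. Projecting along $n-2$ rows leaves $n+1$ vectors in
a plane, two of which span lines at an angle at most $\pi/(n+1)$; hence $\omega(A)\leq\pi/(n+1)$.
Fickus and Mixon \cite{FM} showed that the worst condition number of a square submatrix tends
to infinity when $n=o(N)$, and Xia, Xu and Xu \cite{XXX} obtained a dimension-free lower bound for the
condition number of phase retrieval. To our knowledge, all bounds valid for every matrix are at best
polynomial in $n$.

\bigskip

Thus it was not known whether a carefully designed matrix could have all of its square submatrices
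{\it polynomially} well conditioned. The main result of this paper is that no such matrix exists.

\begin{theor}\label{t:main}
For any $p,\eps>0$ there is $n_0=n_0(p,\eps)$ with the following property.
Let $n\geq n_0$, $N\geq n+n^\eps$, and let $A$ be a real $N\times n$ matrix with rows
of Euclidean norm at most one. Then $\omega(A)\leq n^{-p}$.
\end{theor}

Let $N=2n-1$, let $x$ be a unit vector with $|A_Tx|\leq n^{-p}$, $|T|=n$, and let $y$ be a unit vector
orthogonal to the other $n-1$ rows. Considering the signals $y\pm x$, we obtain

\begin{cor}
For any $p>0$, any $n\geq n_0(p)$ and any vectors $a_1,\dots,a_{2n-1}$ in the unit ball of $\R^n$,
there are $z,z'\in\R^n$ with $|z-z'|=|z+z'|=2$ and
$$\Big(\sum\nolimits_i\big(|\ip{a_i}{z}|-|\ip{a_i}{z'}|\big)^2\Big)^{1/2}\leq 2n^{-p}.$$
\end{cor}

We stress that Theorem~\ref{t:main} falls short of \eqref{eq:BW}: it excludes every polynomial rate,
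but it does not give an exponential one.

\bigskip

The proofs for random matrices count exponentially many almost independent submatrices.
A fixed matrix offers no independence, and we argue differently. Suppose that all square submatrices are
polynomially conditioned. This property passes to Schur complements, and we show that it is
self-contradictory in three stages.

In Section~\ref{s:frames} we treat families of vectors with small mutual correlations. In such a family, the distance
from a given vector to a span of other vectors can be reduced by an arbitrarily large factor each time the
codimension is halved, and so it becomes superpolynomially small.
In Sections~\ref{s:bounded} and~\ref{s:schur} we deduce two properties of a polynomially conditioned matrix with bounded entries:
its trace norm is small, and it has a Schur complement whose typical entry is polynomially small.
In Section~\ref{s:final} we use the second property to find a Schur complement with rare but
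well-spread large entries on three different scales. Pivoting on these entries produces an essentially
arbitrary zero pattern, and this contradicts the first property.

\section{Notation}\label{s:notation}

We write $[n]=\{1,\dots,n\}$. The Euclidean norm of a vector and the cardinality of a set are both denoted
by $|\cdot|$. For a matrix $B$, we denote by $\sigma_1(B)\geq\sigma_2(B)\geq\dots$ its singular values, and
by $\|B\|$, $\hs{B}$, $\|B\|_*$ its operator, Hilbert--Schmidt and trace norms. Matrices and tensors carry
the Hilbert--Schmidt inner product. Constants $C,c>0$ may change from line to line, and
the dimension is always assumed large in terms of all fixed parameters.

\smallskip

{\bf Stability.} A family of at least $r$ vectors in an $r$-dimensional space is {\it $K$-stable} if any $r$ of them form a basis,
and every member of the family has coefficients of modulus at most $K$ in every such basis.
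To {\it contract} a set of fewer than $r$ members means to discard them and to project the others
onto their orthogonal complement. Stability is preserved by contractions, by invertible linear maps, and
by deletions which leave at least $r$ vectors. Rescaling the members by factors from $[1/L,L]$
replaces $K$ with $L^2K$. The family is {\it $\alpha$-tame} if it is $r^\alpha$-stable and has
at most $r^\alpha$ members.

A matrix $M$ is {\it $K$-stable} if its rows, together with the coordinate vectors, form a $K$-stable family.
The moduli of its entries then lie in $[1/K,K]$. As in matroid theory, a {\it minor} of $M$ is a matrix
$$M_{X,Y}-M_{X,J}M_{I,J}^{-1}M_{I,Y},\qquad |I|=|J|\geq 0,\quad X\cap I=Y\cap J=\emptyset.$$
It arises by contracting the rows in $I$ and the coordinate vectors outside $J\cup Y$, and deleting
the coordinate vectors in $J$ and the unused rows. So minors of $K$-stable matrices are $K$-stable.
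A minor of a minor is a minor.

\smallskip

{\bf Frames.} A {\it frame} of dimension $r$ is a finite family $(v_i)$ in an $r$-dimensional Euclidean space with
$\sum v_iv_i^T=\Id$; zero vectors are ignored. Its Gram matrix $P$ is an orthogonal projection of rank $r$,
and we often identify the frame with $P$. Put
$$w_i:=|v_i|^2,\quad u_i:=v_i/|v_i|,\quad G_{ij}:=\ip{u_i}{u_j},\quad \Phi(x):=\sum x_iv_iv_i^T,$$
$$w(S):=\sum_{i\in S}w_i,\qquad \cut(S):=\sum_{i\in S,\,j\notin S}P_{ij}^2,\qquad
\rho:=\frac1r\sum_{i,j}w_iw_jG_{ij}^4\in[0,1].$$
A contraction of a frame is a frame. A {\it random step} contracts one index $t$, chosen with probability $w_t/r$;
then $\Exp\,u_tu_t^T=\Id/r$. This is the adaptive sampling of \cite{DRVW}.

\smallskip

We use Azuma's inequality and Sudakov's minoration (see \cite{LT}), Freedman's inequality \cite{Fr},
and two results on selection of vectors. The first is due to Guruswami and Sinop \cite{GS}.
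The second follows from the stable rank version of the Batson--Spielman--Srivastava theorem, proved by
Cohen, Nelson and Woodruff \cite{CNW}.

\begin{theor}\label{t:GS}
For any matrix $B$ and integers $d\geq0$, $u\geq1$, there are at most $d+u$ columns of $B$ such that the
projection $\Pi$ onto their orthogonal complement satisfies
$\hs{\Pi B}^2\leq(1+d/u)\sum_{l>d}\sigma_l(B)^2$.
\end{theor}

\begin{theor}\label{t:CNW}
Let $\sum a_ia_i^T\preceq\Id$, $\sum|a_i|^2\leq k$, $k\geq1$ and $\eps\in(0,1)$. There are numbers $s_i$, at most $Ck/\eps^2$ of
them non-zero, with $\|\sum (1-s_i)a_ia_i^T\|\leq\eps$. In particular, $\sum\ip{a_i}{z}^2\leq\eps|z|^2$
whenever $z$ is orthogonal to all $a_i$ with $s_i\neq0$.
\end{theor}

\section{Frames with small correlations}\label{s:frames}

The parameter $\rho$ equals one for an orthonormal basis, and it is of order $1/r$ for a large Gaussian sample.
We first show that a tame frame cannot have polynomially small $\rho$. Later we will only be able
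to produce frames in which $\rho$ is a small {\it constant}. Such a frame may be an orthogonal sum of
blocks of bounded dimension, and then random steps increase $\rho$. We show that once
block structure is excluded, random contractions decrease $\rho$ geometrically.

\subsection{Auxiliary deterministic lemmas}

Given a frame and numbers $m_i\geq w_i$, set
$$\T_m:=\sum m_i^{-1}(v_i\otimes v_i)(v_i\otimes v_i)^T,\qquad
r\rho_m:=\tr\T_m^2=\Big\|\sum m_i^{-1}v_i^{\otimes4}\Big\|_{HS}^2=\sum_{i,j}\frac{P_{ij}^4}{m_im_j}.$$
Then $\rho_w=\rho$, and $\|\T_m\|\leq1$ because $\sum m_i^{-1}\ip{Bv_i}{v_i}^2\leq\sum|Bv_i|^2=\hs{B}^2$.
The number $r\rho_m$ does not increase when vectors are deleted, and it is multiplied by at most $\|L\|^8$
when a linear map $L$ is applied to all vectors.

\begin{lemma}\label{l:rho}
{\rm(a)} For any $\kappa>0$ we have $\rho\leq\kappa^{-2}\rho_m+2\kappa r^{-1}\sum m_i$.

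{\rm(b)} If $Q\preceq P$ are projections of ranks $r'\leq r$, then $\rho(Q)\leq3(r/r')\rho(P)^{1/3}$.

{\rm(c)} If $P,Q$ are projections of rank $r$ and $\hs{P-Q}^2\leq\gamma r$, then
$\rho(P)\leq C(\sqrt\gamma+\sqrt{\rho(Q)})$.
\end{lemma}
\begin{proof}
Recall that $r\rho=\sum P_{ij}^2G_{ij}^2$ and $\sum_jP_{ij}^2=w_i$. The pairs containing an index with $w_i<\kappa m_i$
contribute at most $2\kappa\sum m_i$, which gives (a). The frame of $Q$ is a projection of the frame of $P$,
so (b) follows from (a) with $m_i=P_{ii}$ and $\kappa=\rho(P)^{1/3}$.

In (c), the indices with $Q_{ii}>2P_{ii}$ have total $P$-weight at most $\|P-Q\|_*\leq\sqrt{2\gamma}\,r$.
Fix $t>0$. For a pair of other indices with $|G_{ij}|\geq t$, either $|P_{ij}|\leq2|P_{ij}-Q_{ij}|$, or
$|P_{ij}|\leq2|Q_{ij}|$ and the correlation of the pair in $Q$ is at least $t/4$ in modulus. Hence
$\rho(P)\leq t^2+2\sqrt{2\gamma}+4\gamma+64\rho(Q)/t^2$, and it remains to optimize over $t$.
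\end{proof}

\begin{lemma}\label{l:net}
Let $\sum m_i\leq3r$ and $\gamma\in(0,1)$. Every subset of $\{\Phi(x):\|x\|_\infty\leq1\}$ contains a
$\gamma\sqrt r$-net, in the Hilbert--Schmidt norm, of cardinality at most $\exp(C_\gamma\rho_mr)$.
\end{lemma}
\begin{proof}
We have $\Phi(x)=Sy$, where $y_i=x_i\sqrt{m_i}$, $|y|^2\leq3r$ and $SS^T=\T_m$. At most $d=(8/\gamma)^4\rho_mr$ singular
values of $S$ exceed $\gamma/8$. So the set lies within distance $\gamma\sqrt r/4$ of a ball of radius
$\sqrt{3r}$ and dimension at most $d$, and the volume bound for separated sets applies.
\end{proof}

\subsection{Distance to a span of other vectors}

\begin{lemma}\label{l:greedy}
For every $\eta>0$ there is $\rho_1>0$ with the following property. If a frame of large dimension $r$ has $\rho\leq\rho_1$,
and $e$ is an index with $w_e\leq1/100$, then there is a set $T\not\ni e$ with $|T|\leq r/2$ and
$$\dist(v_e,\spn\{v_i:i\in T\})\leq\eta|v_e|.$$
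\end{lemma}
\begin{proof}
Choose $D\geq1$ with $\exp(-D/5)\leq\eta^2$, and let $\mathcal Z$ be the set of unit vectors $z$ such that
$r\ip{z}{u_i}^2\leq D$ for all $i\neq e$. It suffices to find at most $r/4$ vectors $v_i$, $i\neq e$, whose orthogonal
complement misses $\mathcal Z$. Indeed, we may then run the matching pursuit \cite{MZ}: as long as the component of $v_e$
orthogonal to the selected vectors is non-zero, one more vector multiplies its squared norm by at most $1-D/r$.
After $\lfloor r/4\rfloor$ such steps we are done.

We first bound the Gaussian width of $\mathcal Z$. Let $\xi$ be standard normal, $b>0$, and let
$f(\xi)$ be the multiple of ${\rm sign}(\xi){\bf 1}_{|\xi|\geq b}$ with $\Exp\,\xi f(\xi)=1$. Then $\Exp|f(\xi)|\leq1/b$, and the
Hermite expansion of $f(\xi)-\xi$ starts in degree three. For a standard Gaussian vector $g=\sum w_i\ip{g}{u_i}u_i$,
put $y:=\sum w_if(\ip{g}{u_i})u_i$. Then
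$$\Exp|y-g|^2\leq C_b\sum w_iw_jG_{ij}^4=C_b\rho r,\qquad
\Exp\sup_{z\in\mathcal Z}\ip{y}{z}\leq(\sqrt{Dr}+1)/b.$$
Taking $b$ large and then $\rho_1$ small, we make $\Exp\sup_{\mathcal Z}\ip{g}{z}$ an arbitrarily small multiple of $\sqrt r$.
By Sudakov's minoration, $\mathcal Z$ contains a $\frac1{10}$-net of cardinality at most $\exp(\gamma r)$, with $\gamma$ as small as we wish.

Draw $s=\lfloor r/4\rfloor$ independent indices $t_1,\dots,t_s$ with probabilities $w_t/r$, ignoring the draws equal to $e$.
Fix $z$ in the net, and let $z_j$ be its component orthogonal to the first $j$ draws. Put
$$\phi(z',t):=\min(\sqrt r|\ip{z'}{u_t}|,\sqrt D)\,{\bf 1}_{t\neq e}.$$
The $L_2$-norm of $\phi(z',\cdot)$ is $1$-Lipschitz in $z'$, and it is at least $0.99$ at $z'=z$.
If $|z-z_s|\leq\frac1{10}$, then every $\phi(z_{j-1},t_j)^2$ has conditional mean at least $3/4$, whereas
$$\sum\nolimits_j\phi(z_{j-1},t_j)^2\leq r(|z|^2-|z_s|^2)\leq r/100.$$
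By Azuma's inequality this has probability at most $\exp(-cr/D^2)$. So with positive probability $|z-z_s|>\frac1{10}$
on the whole net, and then no vector of $\mathcal Z$ is orthogonal to the draws.
\end{proof}

We now collect a gain at every halving of the dimension. Successive projections were used in a similar way
by Zakharov \cite{Za} to bound volumes of simplices.

\begin{lemma}\label{l:poly}
Fix $\alpha,\eps>0$. No $\alpha$-tame frame of large dimension $r$ has $\rho\leq r^{-\eps}$.
\end{lemma}
\begin{proof}
We may assume $\eps\leq1$. Since $\sum w_i^2\leq\rho r$, some index $e$ has $w_e\leq\rho$.
By Lemma~\ref{l:rho}(b), every contraction of dimension at least $r^{1-\eps/4}$ has $\rho\leq3r^{-\eps/12}$.
So, for any fixed $\eta$, we can apply Lemma~\ref{l:greedy} and contract $T$ a total of $j=\lfloor\frac\eps4\log_2r\rfloor$ times.
In the resulting frame $|v_e|\leq\eta^j$. Take a basis from this frame which contains $v_e$, and let $\ip{z}{\cdot}$ be the
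coefficient of $v_e$. Stability gives $|z|^2=\sum\ip{z}{v_i}^2\leq r^{3\alpha}$, so $|v_e|\geq r^{-3\alpha/2}$.
This is a contradiction for small $\eta$.
\end{proof}

\subsection{Two criteria for instability}

\begin{prop}\label{p:decay}
There are universal constants $\delta_0,\rho_0>0$ with the following property. Fix $\alpha,\eps>0$.
No $\alpha$-tame frame of large dimension $r$ satisfies both $\rho\leq\rho_0$ and
\begin{equation}\label{eq:E}
\hs{\Phi(x)}^2\leq\delta_0r\quad\mbox{for all }x\in E\mbox{ with }\|x\|_\infty\leq1,
\end{equation}
where $E$ is a linear subspace of codimension at most $r^{1-\eps}$.
\end{prop}
\begin{proof}
Let $\delta$ be a small universal constant, $\delta_0:=\delta^9$, $\gamma:=\delta^{11}$, and let $\rho_0$ be small in terms of $\gamma$.
Call a frame {\it $(\bar\rho,q)$-good} if \eqref{eq:E} holds for a subspace of codimension at most $q$, and there are
$m_i\geq w_i$ with $\sum m_i\leq2r$ and $\rho_m\leq\bar\rho$.

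\smallskip
\noindent{\bf Claim.} {\it If $\bar\rho\leq\rho_0$ and $q\leq\delta\bar\rho r$, then contractions, deletions and linear maps turn a
$(\bar\rho,q)$-good frame into a $((1-\delta/4)\bar\rho,2q)$-good frame of dimension at least $(1-2\delta)r$.}
\smallskip

Starting from $m=w$ and $\bar\rho=\rho_0$, we can apply the claim $\lfloor\frac\eps{10}\log r\rfloor$ times: throughout,
$q\leq r^{1-0.9\eps}$, $\bar\rho\geq\rho_0r^{-\eps/10}$, and the dimension is at least $r^{1-\eps/10}$.
By Lemma~\ref{l:rho}(a), the last frame has polynomially small $\rho$, contrary to Lemma~\ref{l:poly}.
It remains to prove the claim.

{\bf(1)} Let $x$ maximize $\hs{\Phi(x)}^2-\delta^2\sum m_ix_i^2$ over $x\in E$ with $\|x\|_\infty\leq1$, and put $Z:=\{i:|x_i|=1\}$.
The maximum is non-negative, so $\sum_Zm_i\leq\delta^7r$. By maximality, the quadratic form is non-positive on the vectors of $E$
which vanish on $Z$. Hence the part of $\T_m$ indexed by $i\notin Z$ has at most $q$ eigenvalues above $\delta^2$.

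By Theorem~\ref{t:CNW}, after contracting at most $\delta^2r$ members of $Z$ we have $\sum_Zv_iv_i^T\preceq\delta^2\Id$.
Delete the rest of $Z$, restore the frame identity by a linear map of norm at most $(1-\delta^2)^{-1/2}$, and divide
all $m_i$ by $1-\delta^2$. We keep the notation for the new frame. The dimension and the three bounds in the
definition of a good frame have changed by factors $1+O(\delta^2)$. In addition,
\begin{equation}\label{eq:T}
\T_m\preceq2\delta^2\,\Id+\Pi_{\mathcal L},
\end{equation}
where $\Pi_{\mathcal L}$ is the projection onto a space $\mathcal L$ of matrices, $\dim\mathcal L\leq q$.

{\bf(2)} Put $p_i:=\max(w_i,m_i/100)$ and $\mu:=\sum p_i$. Then $r\leq\mu\leq r+\sum(m_i-w_i)/100\leq1.011r$.
Contract $s=\lfloor\delta r\rfloor$ independent indices, drawn with probabilities $p_t/\mu$ (repeated draws have no effect).
Let $\Pi_j$ be the projection after $j$ draws, and $t$ the next draw. Then $\Pi_{j+1}\preceq\Id-B$, where
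$B:=\Pi_jv_tv_t^T\Pi_j/p_t$, and
$$\Exp B=\Pi_j/\mu,\qquad \Exp\,B\otimes B\preceq(100/\mu)\,\Pi_j^{\otimes2}\T_m\Pi_j^{\otimes2}.$$
For a symmetric $k$-tensor $U$ write $U_j:=\Pi_j^{\otimes k}U$. Applying Bonferroni's inequality to the commuting
factors of $(\Id-B)^{\otimes k}$, we get, conditionally on the past,
\begin{equation}\label{eq:drift}
\Exp\hs{U_{j+1}}^2\leq\Big(1-\frac k\mu\Big)\hs{U_j}^2+\frac{100}{\mu}\binom k2\ip{\T_mU_j}{U_j},
\end{equation}
where $\T_m$ acts on the first two factors. We derive three estimates.

First, take $U=\sum m_i^{-1}v_i^{\otimes4}$. As an operator on matrices, $U_j$ has norm at most one, so \eqref{eq:T} gives
$\ip{\T_mU_j}{U_j}\leq2\delta^2\hs{U_j}^2+q$. Thus $\Exp\hs{U_s}^2\leq(1-3.8\delta)\bar\rho r$, and with probability at least $\delta/10$,
\begin{equation}\label{eq:one}
\hs{U_s}^2\leq(1-3.7\delta)\bar\rho r.
\end{equation}

Second, let $E':=\{x\in E:\Phi(x)\perp\mathcal L\}$, and take $U=\Phi(x)$ with $x\in E'$, $\|x\|_\infty\leq1$. Then
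$\hs{\Pi_{\mathcal L}U_j}^2\leq\hs{U-U_j}^2=\hs{U}^2-\hs{U_j}^2$. The increments of $\hs{U_j}^2$ lie in $[-2,0]$.
By \eqref{eq:drift}, their conditional means are at most $-1.9\hs{U}^2/r$ as long as $\hs{U_j}^2\geq(1-2\delta)\hs{U}^2$.
Azuma's inequality gives $\hs{U_s}^2\leq(1-1.8\delta)\hs{U}^2+\gamma r$ outside an event of probability $\exp(-c\gamma^2r)$.
By Lemma~\ref{l:net} and the choice of $\rho_0$, with probability $1-o(1)$,
\begin{equation}\label{eq:two}
\hs{\Pi_s\Phi(x)\Pi_s}^2\leq(1-1.7\delta)\delta_0r\quad\mbox{for all such }x.
\end{equation}

Third, let $0\leq x_i\leq1$ and $U=\Phi(x)$. The conditional mean of $\Pi_j-\Pi_{j+1}$ equals $\Pi_j/\mu$ plus a positive semidefinite
matrix of trace at most $1-\tr\Pi_j/\mu\leq0.011+\delta$. So at each draw $\tr U_j$ decreases on average by at most
$\tr U/r+0.011+\delta$. Azuma's inequality and Lemma~\ref{l:net} show that with probability $1-o(1)$ we have
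$\tr U_s\geq(1-\delta)\tr U-0.02\delta r$ for all such $x$. In terms of the new weights $w_i'=|\Pi_sv_i|^2$,
\begin{equation}\label{eq:three}
\sum\big((1-\delta)w_i-w_i'\big)_+\leq0.02\delta r.
\end{equation}

{\bf(3)} Fix an outcome satisfying \eqref{eq:one}--\eqref{eq:three}. The new dimension is $r'\geq(1-\delta)r$.
Put $m_i':=\max(w_i',(1-1.1\delta)m_i)$. By \eqref{eq:three},
$$\sum(m_i'-w_i')\leq(1-1.1\delta)\sum(m_i-w_i)+0.02\delta r\leq r'.$$
By \eqref{eq:one}, $\rho_{m'}\leq(1-3.7\delta)(1-1.1\delta)^{-2}(1-\delta)^{-1}\bar\rho\leq(1-\delta/4)\bar\rho$.
Finally, \eqref{eq:two} gives \eqref{eq:E} for $E'$, restricted to the remaining indices. The claim follows.
\end{proof}

In the second criterion the absence of blocks may be very weak, provided that $\rho$ is correspondingly small.

\begin{prop}\label{p:cut}
There is a universal $\delta_1>0$, and for every $\tau>0$ there is $\rho(\tau)>0$, with the following property.
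Fix $\alpha>0$. No $\alpha$-tame frame of large dimension $r$ satisfies both $\rho\leq\rho(\tau)$ and
$$\cut(S)\geq\tau r\quad\mbox{whenever}\quad\delta_1r\leq w(S)\leq(1-\delta_1)r.$$
\end{prop}
\begin{proof}
Put $\beta:=\delta_0/8$, $\delta_1:=\beta/8$ and $\tau':=\min(\beta/2,(\tau\beta/8)^2)$. Perform random steps until the dimension is
$\lfloor\theta r\rfloor$, where $\theta:=\exp(-3/\tau')$. For $x$ with coordinates in $[0,1]$, let $U_j$ be the matrix $\Phi(x)$ of the frame after
$j$ steps. With $r_j:=r-j$, and with weights and directions taken in that frame, set
$$a_j:=\frac{\tr U_j}{r_j},\qquad b_j:=\frac{\hs{U_j}^2}{r_j},\qquad
g_j:=\frac1{r_j}\sum w_i\big(|U_ju_i|^2-\ip{U_ju_i}{u_i}^2\big)\geq0.$$
Contracting a direction $u$ subtracts $\ip{U_ju}{u}$ from $\tr U_j$, and $2|U_ju|^2-\ip{U_ju}{u}^2$ from $\hs{U_j}^2$.
It follows that $a_j$ and $b_j+\sum_{l<j}g_l/(r_l-1)$ are martingales with increments $O(1/(\theta r))$.
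Both are Lipschitz functions of $\Phi(x)/\sqrt r$, with a constant depending on $\theta$.
Fix $\gamma$ much smaller than $\beta$ and $\tau$. If $\rho(\tau)$ is small, Azuma's inequality and Lemma~\ref{l:net} provide an outcome in which both
martingales stay within $\gamma$ of their initial values, for all $x$ and $j$.

For the indicator of a set $S$ we have $a_j=w(S)/r_j$ and $a_j-b_j=\cut(S)/r_j$. So at all times
\begin{equation}\label{eq:gap}
\cut(S)\geq\tau r_j/2\quad\mbox{whenever}\quad\beta/4\leq w(S)/r_j\leq1-\beta/4.
\end{equation}
We claim that $b_j-a_j^2\geq\beta$ implies $g_j\geq\tau'$. Assume $g_j\leq\beta/2$, and put $y_i:=\ip{U_ju_i}{u_i}\in[0,1]$.
Under the measure $w/r_j$, the variance of $y$ is $b_j-g_j-a_j^2\geq\beta/2$. If $\pi_t$ is the measure of $S_t:=\{y>t\}$,
this variance is at most $\int_0^1\pi_t(1-\pi_t)\,dt$. Hence \eqref{eq:gap} applies to $S_t$ for a set of $t$ of measure at least $\beta/4$.
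On the other hand, the identity
$$(y_i-y_l)\ip{v_i}{v_l}=\ip{(y_i-U_j)v_i}{v_l}-\ip{v_i}{(y_l-U_j)v_l}$$
gives $\sum P_{il}^2(y_i-y_l)^2\leq4g_jr_j$. So
$\int_0^1\cut(S_t)\,dt=\frac12\sum P_{il}^2|y_i-y_l|\leq\sqrt{g_j}\,r_j$, which proves the claim.

Since $\sum g_l/(r_l-1)\leq1+\gamma$ and $\sum1/(r_l-1)\geq3/\tau'$, for every $x$ we have $b_j-a_j^2<\beta$ at some time.
Then $b_j-a_j^2\leq2\beta$ at the final time. Passing from $x$ to $2x-1$, we see that the final frame satisfies
\eqref{eq:E} with $E=\{x:\tr\Phi(x)=0\}$. By Lemma~\ref{l:rho}(b) it has $\rho\leq\rho_0$ if $\rho(\tau)$ is small.
This contradicts Proposition~\ref{p:decay}.
\end{proof}

\section{Stable matrices with bounded entries}\label{s:bounded}

A typical $k\times k$ sign matrix has trace norm of order $k^{3/2}$. In this section we show that a polynomially stable
matrix with bounded entries is very different.

\begin{prop}\label{p:trace}
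Fix $\alpha,\eps>0$. Let $k$ be large, $k\leq m\leq k^\alpha$, and let $M$ be a $k^\alpha$-stable $m\times k$ matrix with entries
in $[-1,1]$. Then $\|M\|_*\leq\sqrt{mk}\,k^\eps$.
\end{prop}

If the trace norm is large, then the rows and the coordinate vectors form a frame in which a
fixed proportion of the Gram matrix is spread out. Random steps tend to increase this proportion, and
in the end Proposition~\ref{p:decay} applies. To make this precise, say that a frame of dimension $r$ has an
{\it $(h,\eta,\varphi)$-splitting} if $P=S+N+F$ for symmetric matrices with
$$\hs{S}^2\leq hr,\qquad\|N\|_*\leq\eta r,\qquad|F_{ij}|\leq\varphi\sqrt{w_iw_j}\quad\mbox{for all }i,j.$$
To {\it absorb} a set $R$ of indices means to replace the rows and columns of $N$ and $F$ indexed by $R$ with zeros,
and those of $S$ with the ones of $P$. This increases $h$ by at most $2w(R)/r$.
We write $|Z|_w:=\sum|Z_{ij}|\sqrt{w_iw_j}$, so that
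\begin{equation}\label{eq:pair}
|\ip{P-S}{Z}|\leq\eta r\|Z\|+\varphi|Z|_w.
\end{equation}

\subsection{Improving a splitting}

\begin{lemma}\label{l:split}
For every $\tau>0$ there is $\eta>0$ with the following property. Fix $\alpha,\nu>0$. No $\alpha$-tame frame of
large dimension $r$ has a $(1-\tau,\eta,r^{-\nu})$-splitting.
\end{lemma}
\begin{proof}
Choose $\beta$ small in terms of $\tau$, then $\delta\ll\beta^2$, and then $L\gg1/(\delta\beta)$. We describe a procedure in which every round but the last
decreases $h$ by at least $c\delta\beta$. Each round multiplies $r$ and $\eta$ by factors bounded above and below, and $\varphi$ by at most a power of $\log r$.
The number of rounds is therefore bounded, and we can choose the initial $\eta$ so that $\eta+\varphi\leq\delta$ throughout.

Put $s_i:=|Se_i|^2/w_i$. A round begins by absorbing the set $\{s_i>L\}$, of weight at most $r/L$. After that, $s_i\leq L+1$ for all $i$. Set
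$$\Delta:=\frac1r\sum w_i\big(s_i-\min(s_i,1)^2\big),\qquad B:=\{i:s_i\geq1/2\}.$$
Then
\begin{equation}\label{eq:B}
\sum\nolimits_{i\notin B}w_is_i\leq2\Delta r,\qquad w(B)\leq\hs{S}^2+2\Delta r.
\end{equation}

{\bf(1)} {\it Assume that $\Delta\geq\beta/12$.} Let $O$ be the part of $S$ formed by the entries with $|S_{ij}|>(L+1)\sqrt{w_iw_j}$.
Then $\sum_j|O_{ij}|\sqrt{w_j}\leq\sqrt{w_i}$, so $|O|_w\leq r$, and $\|O\|\leq1$ by Schur's test. By \eqref{eq:pair},
$\hs{O}^2\leq2\ip{S-P}{O}\leq2\delta r$.

Perform $l=\lfloor\delta r\rfloor$ random steps. Let $P_j=P_{j-1}-z_jz_j^T$ be the Gram matrices, $t_j$ the chosen indices, and $r_j:=r-j$.
For random matrices $Y_j$ determined by the first $j$ steps, write
$$\Sigma[Y]:=\sum_{j\leq l}\frac{r_l}{r_j}\big(Y_j-\Exp(Y_j\,|\,t_1,\dots,t_{j-1})\big).$$
The conditional mean of $z_jz_j^T$ is $P_{j-1}/r_{j-1}$, so $P_l=(r_l/r)P-\Sigma[zz^T]$.

Let $p_t,y_t,b_t,o_t$ be the $t$-th columns of $P$, $S$, $N+F$, $O$, divided by $\sqrt{w_t}$. Put
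$R_t:=b_tp_t^T+(y_t-o_t)b_t^T$ if $s_t\leq1$, and $R_t:=0$ otherwise. In the first case $|b_t|\leq 2$ and
$p_tp_t^T=R_t+y_ty_t^T+o_tb_t^T$. Hence $Y_j:=z_jz_j^T-R_{t_j}$ satisfies, with $t=t_j$,
$$\hs{Y_j}\leq\min(s_t,1)+2|o_t|+\hs{z_jz_j^T-p_tp_t^T}.$$
The conditional probability of $t$ is at most $w_t/r_l$, and $\ip{z_j}{p_t}^2=(P_{j-1})_{tt}/w_t$. So the last two terms have
mean square $O(\delta)$. By orthogonality of martingale differences, $S':=(r_l/r)S-\Sigma[Y]$ satisfies
$$\Exp\hs{S'}^2/r_l\leq\hs{S}^2/r-\delta\Delta+C\delta^{3/2}.$$
With probability at least $\delta^2$ the same bound, with a larger $C$, holds without the expectation.

It remains to consider $P_l-S'=(r_l/r)(N+F)-\Sigma[R]$. The matrix $R_t$ is linear in $b_t$, so $\Sigma[R]$ has one part coming from $N$
and one from $F$. If $N=\sum\lambda_aaa^T$ is the spectral decomposition, the first part equals $\sum\lambda_a(a\xi_a^T+\xi_a'a^T)$, where
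$\Exp|\xi_a|^2$ and $\Exp|\xi_a'|^2$ are at most $l\sum_t(w_t/r_l)a_t^2/w_t\leq1$. Its trace norm is thus at most $8\delta^{-2}\eta r$
with probability at least $1-\delta^2/4$. The $(i,i')$ entry of the second part, divided by $\varphi\sqrt{w_iw_{i'}}$, is a martingale with increments
$O(L)$ and total conditional variance $O(L)$. Here we use that the $i$-th coordinates of $p_t$ and $y_t-o_t$ are at most
$(L+1)\sqrt{w_i}$ in modulus, and have mean square at most $(L+1)w_i/r_l$. By Freedman's inequality, with probability $1-o(1)$
all these normalized entries are at most $\log^2r$.

Fix an outcome with the three properties, symmetrize the three parts, and absorb the indices whose weight has dropped
by a factor greater than $L$. We get a splitting of $P_l$ in which $h$ has decreased by $c\delta\beta$.

{\bf(2)} {\it Assume that $\Delta<\beta/12$ and $\cut(B)>\beta r$.} Replace the $B\times B$ blocks of $N$ and $F$ with zeros, and that of $S$
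with the block of $P$. Then $\eta$ at most doubles. By \eqref{eq:B}, the new value of $\hs{S}^2$ is at most
$w(B)-\cut(B)+4\Delta r\leq\hs{S}^2-\beta r/2$.

{\bf(3)} {\it Assume that $\Delta<\beta/12$ and $\cut(B)\leq\beta r$.} This is the last round. The eigenvalues $\lambda$ of $\sum_Bv_iv_i^T$ satisfy
$\sum\lambda(1-\lambda)=\cut(B)$. So the number $d$ of eigenvalues above $1/2$ is at most $w(B)+2\beta r$, and the others sum to at most $2\beta r$.
By Theorem~\ref{t:GS} with $u=\lceil\sqrt\beta\,r\rceil$, we can contract at most $d+u$ members of $B$ so that the weight of $B$ becomes
$O(\sqrt\beta\,r)$. By \eqref{eq:B}, the new Gram matrix $P'$ has rank at least $\tau r/2$.

The $B^c\times B^c$ block of $P-P'$ is a positive semidefinite contraction of trace $O(\sqrt\beta\,r)$. Therefore $P'$ differs from the
$B^c\times B^c$ block of $N+F$ by a matrix of squared Hilbert--Schmidt norm $O(\sqrt\beta\,r)$. The indices in $B^c$ which lost more than
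half of their weight have total weight $O(\sqrt\beta\,r)$, and we absorb them. The result is a splitting with $h=O(\sqrt\beta/\tau)$.

\smallskip

Finally we check that this last frame, again denoted by $P$, contradicts Proposition~\ref{p:decay}.
The matrix $Z=(P_{ij}G_{ij}^2)$ has $\|Z\|\leq1$ by the Schur product theorem, $\hs{Z}^2\leq r$ and $|Z|_w\leq r$.
By \eqref{eq:pair}, $\rho=\ip{P}{Z}/r\leq\sqrt h+\delta\leq\rho_0$. Next, for $\|x\|_\infty\leq1$,
$$\hs{\Phi(x)}^2=\sum x_ix_jP_{ij}^2\leq(\sqrt h+\eta)r+\sum x_ix_jP_{ij}F_{ij}.$$
The matrix $(P_{ij}F_{ij}/\sqrt{w_iw_j})$ has squared Hilbert--Schmidt norm at most $\varphi^2r$, so at most $\varphi^2r/\delta^2\leq r^{1-\nu}$ of its eigenvalues
exceed $\delta$. If $(x_i\sqrt{w_i})$ is orthogonal to the corresponding eigenvectors, the last sum is at most $\delta r$. This gives \eqref{eq:E}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:trace}}

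We may assume $\eps<1$. Put $\eps':=\eps/3$; constants in this proof may depend on $\eps$.
Let $g(j)^j$ be the largest volume of a parallelepiped spanned by $j$ columns of $M$, and let
$g_*:=\max_jg(j)j^{1/2-\eps'}$. Consider a submatrix $W$ formed by $r$ columns, and select its columns greedily, each time taking the one
farthest from the span of the previous ones. The distances do not increase, so after $i-1$ steps all of them are at most $g(i)$.
Hence $i\,\sigma_{2i-1}(W)^2\leq r\,g(i)^2$, and
\begin{equation}\label{eq:sv}
\sigma_l(W)\leq Cg_*\sqrt r\,l^{-1+\eps'},\qquad l\leq r.
\end{equation}
If $g_*\leq\sqrt m\,k^{\eps'}$, we take $W=M$ and sum over $l$ to finish the proof.

Otherwise, let $g_*$ be attained at $j=r$. Since $g(r)\leq\sqrt m$, we have $r\geq k^{2\eps'}$.
Let $W$ now consist of the $r$ extremal columns divided by $g(r)$. Then
$$|W_{iq}|\leq r^{-\eps'}\sqrt{r/m},\qquad\prod\sigma_l(W)=1,\qquad\sigma_l(W)\leq C(r/l)^{1-\eps'}.$$
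For any $\delta>0$, the largest $\delta r$ singular values sum to at most $C\delta^{\eps'}r$, and the others are at most $C/\delta$. Thus for any matrix $D$,
\begin{equation}\label{eq:WD}
|\ip{W}{D}|\leq C\delta^{\eps'}r\|D\|+C\delta^{-1}\sqrt r\,\hs{D}.
\end{equation}
Since $\sum\sigma_l\geq r$, the same facts give $\sum\sigma_l^2/(1+\sigma_l^2)\geq cr$.

Let $P$ be the projection onto the column space of $\binom{W}{\Id}$. It is a tame frame of dimension $r$, with an exponent depending on $\alpha,\eps$.
For a matrix $Z$ of the same size as $P$, let $Z^\circ$ be its upper right $m\times r$ block. Then $P^\circ=W(\Id+W^TW)^{-1}$, and so
\begin{equation}\label{eq:WP}
\ip{W}{P^\circ}\geq cr.
\end{equation}
Consider the convex set $\mathcal K:=\{Z=Z^T:\ \|Z\|\leq1/\eta,\ |Z|_w\leq r^{1+\nu}\}$.

\smallskip
\noindent{\bf Claim.} {\it There is $\tau=\tau(\eps)>0$ such that for every $\eta>0$ and some $\nu=\nu(\eps,\eta)>0$ we have
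$\hs{P-Z}^2\geq\tau r$ for all $Z\in\mathcal K$.}
\smallskip

We follow the proof of Kaplansky's density theorem. Suppose that $Z\in\mathcal K$ and $\hs{P-Z}^2<\tau r$. Replace with zeros the rows and columns of $Z$ with the
following indices $i$: those with $\sum_j|Z_{ij}|\sqrt{w_j/w_i}>r^{2\nu}$, those among the first $m$ with $w_i<r^{1-\eps'/2}/m$,
and those among the last $r$ with $w_i<r^{-\eps'/2}$. Their total weight is $o(r)$, so now $\hs{P-Z}^2\leq2\tau r$.
On the remaining indices, $|W_{iq}|\leq r^{-\eps'/2}\sqrt{w_iw_q}$.

Take a polynomial $\psi$ within $\min(\eta,\sqrt\tau)$ of $\min(1,1/|x|)$ on $[-1/\eta,1/\eta]$, and put $Z_1:=Z\psi(Z)$.
Then $\|Z_1\|\leq2$. Truncation of eigenvalues to $[-1,1]$ is the metric projection onto a convex set containing $P$, so
$\hs{P-Z_1}\leq C\sqrt{\tau r}$. The norm $\max_i\sum_j|Z_{ij}|\sqrt{w_j/w_i}$ is submultiplicative, so
$|Z_1|_w\leq r^{1+\eps'/4}$ if $\nu$ is small in terms of $\deg\psi$. Hence $\ip{W}{Z_1^\circ}=o(r)$.
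Now \eqref{eq:WD} with $D=P^\circ-Z_1^\circ$ contradicts \eqref{eq:WP} if $\delta$, and then $\tau$, are small in terms of $\eps$. The claim is proved.

\smallskip

Take $\eta=\eta(\tau)$ from Lemma~\ref{l:split}, and let $S$ be the point of $\mathcal K$ nearest to $P$. Then
$\hs{S}^2\leq r-\hs{P-S}^2\leq(1-\tau)r$, and $\ip{P-S}{Z}\leq\ip{P-S}{S}\leq r$ for all $Z\in\mathcal K$.
The dual of a maximum of two norms is the infimal convolution of their duals. Therefore $P-S=N+F$ with
$$\eta^{-1}\|N\|_*+r^{1+\nu}\max|F_{ij}|/\sqrt{w_iw_j}\leq r.$$
This is a $(1-\tau,\eta,r^{-\nu})$-splitting, which is impossible by Lemma~\ref{l:split}. \qed

\section{Small Schur complements}\label{s:schur}

By Proposition~\ref{p:trace}, the columns of a bounded stable matrix lie within about $a^{-1/2}$ per entry of the span
of $a$ columns. Passing from orthogonal projection to a Schur complement means interpolating at $a$ rows, and random steps do this at
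the cost of a factor $a^{1/2}$. The two factors cancel. The purpose of this section is to beat them by a small power of $a$.

\begin{example}
Let $M_{ij}={\bf 1}_{i\geq j}$ be the $m\times m$ triangular matrix of ones, and pivot on $a$ equally spaced diagonal entries.
From each row this subtracts the last pivot row above it, so only about $1/a$ of the entries remain non-zero.
\end{example}

This matrix is not stable, but it shows the mechanism: the gain comes from strong correlations between rows.
We prove that if such a gain is not available, then Proposition~\ref{p:cut} applies.
For later use we allow a sparse set of exceptional entries.

\begin{prop}\label{p:key}
For every $\Gamma\geq1$ there is $c=c(\Gamma)>0$ with the following property. Fix $\alpha>0$. Let $a$ be a large integer, $a^5\leq m\leq a^\alpha$,
and let $M$ be an $a^\alpha$-stable $m\times m$ matrix. Call an entry {\rm large} if its modulus exceeds one, and write
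$M=M^\sharp+M^\flat$, where $M^\sharp$ consists of the large entries. Assume that each row and each column contains at most $m/a^4$ large entries.
Then there are $\eta\in[1/(2a),1]$ and a square minor $M'$, indexed by $X\times Y$, such that $|X|\geq\eta m$ and
$$\hs{M'-M^\sharp_{X,Y}}^2\leq a^{-c}\eta^\Gamma|X|^2.$$
\end{prop}

\subsection{Configurations}

A {\it configuration} consists of disjoint sets of rows $I,X$ and disjoint sets of columns $J,Y$, such that $I\times(J\cup Y)$ and $X\times J$
contain no large entries. Its {\it rank} is $r:=|J|-|I|$, and its {\it density} is $\eta:=|X||Y|/m^2$. We always have $0\leq r\leq a$ and $|X|>a$. Put
$$V:=\{M_{X,J}\,y:\ M_{I,J}\,y=0\}\subset\R^X.$$
By stability $\dim V=r$, and for $r\geq1$ the projection $P$ onto $V$ is an $a^\alpha$-stable frame indexed by $X$.
For $q\in Y$, let $h_q$ be the shortest vector in the translate
$$\{M^\flat_{X,q}+M_{X,J}\,y:\ M_{I,q}+M_{I,J}\,y=0\}$$
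of $V$. Let $H$ be the matrix with columns $h_q$, and call $\En:=\hs{H}^2$ the {\it energy}. When $r=0$, the matrix $H+M^\sharp_{X,Y}$ is a minor of $M$.
We use three operations.

{\it Shrinking} $X$ and $Y$. The new energy is at most the squared norm of the corresponding block of $H$.

{\it Adding a row} $t\in X$ to $I$. This contracts $t$ in the frame and replaces $H$ with $H-Pe_tH_t/w_t$, where $H_t$ is the $t$-th row of $H$.
The energy grows by $|H_t|^2/w_t$. Under a random step its mean is $(1+1/r)\En$, so for some $t$ the product $r\En$ does not increase.

{\it Adding a column} $q\in Y$ to $J$. This replaces $V$ with $V\oplus\R h_q$, and projects the columns of $H$ onto the orthogonal complement of $h_q$.

After adding a row or a column, we must discard the columns or rows in which it has a large entry. This can only decrease the
energy, and it may be postponed to the end of a series of additions of the same kind.
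At densities of order $1/a$ or more, each addition changes the density by a factor $1-O(a^{-3})$.

\subsection{Proof of Proposition~\ref{p:key}}

Let $\kappa,c_0>0$ be small constants to be chosen. Among configurations with $r\geq1$ and $\eta\geq1/a$, take one, $\mathcal C$, which minimizes
$$\Theta:=\log\frac{r\En}{m^2}-c_0\log r-(\Gamma+2)\log\eta+\kappa\mathcal A,\qquad
\mathcal A:=\sum_{i\in X}\sqrt{\frac{w_i}{r|X|}}\in[0,1].$$

To bound the minimum, note that any $a+1$ columns of $M^\flat$ have trace norm at most $\sqrt{ma}\,a^{c_0/50}$.
Indeed, Proposition~\ref{p:trace} applies to the rows with no large entries in these columns, and the other rows contribute $O(\sqrt m)$.
Select $a$ columns $J$ of $M^\flat$ greedily, as in the proof of \eqref{eq:sv}. By the inequality between the geometric and arithmetic means of singular values,
every column is within $\sqrt{m/a}\,a^{c_0/50}$ of their span. With $I=\emptyset$ this gives a configuration of density $1-o(1)$, and
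so $\Theta(\mathcal C)\leq-0.9c_0\log a$.

\smallskip
\noindent{\bf Claim.} {\it The configuration $\mathcal C$ has $r\leq\sqrt a$, or $\eta\leq a^{-1/2}$, or $\En=0$.}
\smallskip

In each of these cases $r\En\leq a^{-0.4c_0}\eta^{\Gamma+1}m^2$. Adding $r$ suitable rows brings the rank to zero and multiplies the
energy by at most $r+1$. The mean square of the entries of $H$ is then at most $a^{-c_0/3}\eta^\Gamma$, where $\eta$ is the new density.
Both $X$ and $Y$ have at least $\eta m$ elements, and by averaging we may pass to a square submatrix. So the claim implies the proposition.

Suppose that the claim is false. Let $B\geq4$ be large and $\xi>0$ small; we will choose $\kappa$ and $c_0$ after them. By minimality,
\begin{equation}\label{eq:min}
r'\En'\geq(1-\xi)\beta^{\Gamma+2}\,r\En
\end{equation}
for every configuration of rank $r'\in[r/(4B),r]$ and energy $\En'$ whose density is at least $(1-o(1))\beta\eta$, for a fixed $\beta>0$.
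Let $\mathcal C_1$ be obtained from $\mathcal C$ by adding rows, without increasing $r\En$, until the rank is $r_1:=\lfloor r/B\rfloor$.
We mark its data with the subscript $1$.

\smallskip

{\bf(1)} {\it Let $\delta\in(0,1)$, $\xi\leq\delta/1000$ and $\delta':=\delta/(1000(\Gamma+2))$. In both $\mathcal C$ and $\mathcal C_1$, any set $S$ containing at most a $\delta'$-fraction of the
rows has at most a $\delta$-fraction of the weight.}

We write the argument for $\mathcal C$; it is the same for $\mathcal C_1$, since $r_1\En_1\leq r\En$.
Deleting $S$ and using \eqref{eq:min}, we see that the rows in $S$ carry energy at most $\delta\En/500$.
Suppose that $w(S)>\delta r$. Add $l=\lfloor\delta r/2\rfloor$ rows from $S$, each time minimizing $|H_t|^2/w_t$. The weight of $S$ stays above $l$.
Let $\Delta_j$ be the increase of the energy after $j$ additions. It is also the squared norm of the total change of $H$, so
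$\Delta_{j+1}\leq\Delta_j+2(\delta\En/500+\Delta_j)/l$. Hence $\Delta_l\leq\delta\En/70$, and $r\En$ has been multiplied by at most
$(1-\delta/3)(1+\delta/70)$. This contradicts \eqref{eq:min}.

\smallskip

{\bf(2)} {\it The frame $P$ of $\mathcal C$ has $\rho(P)\leq\delta+Cc_0/(\kappa\sqrt{\delta'})$.}

Perform one random step, and put $\pi_i:=w_i/r$, $\rho_i:=\sum_tw_tG_{it}^4\leq1$. The step multiplies $\pi_i$ by $(1-G_{it}^2)r/(r-1)$.
Since $\sqrt{1-z}\leq1-z/2-z^2/8$, $\Exp G_{it}^2=1/r$ and $\Exp G_{it}^4=\rho_i/r$, the mean change of $\mathcal A$ is at most
$$-\frac1{8r}\sum\sqrt{\pi_i/|X|}\,\rho_i+o(1/r).$$
By (1), the indices with $\pi_i>1/(\delta'|X|)$ have $\pi$-measure at most $\delta$. For the others, $\sqrt{\pi_i/|X|}\geq\sqrt{\delta'}\,\pi_i$.
So the sum is at least $\sqrt{\delta'}(\rho(P)-\delta)$. The rest of $\Theta$ grows on average by at most $2c_0/r$.
Since $\Theta$ cannot decrease, (2) follows.

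\smallskip

The frame $P$ may still split into blocks. We repair this by adding random columns to $\mathcal C_1$.
They will connect the blocks, and they lie so close to $V$ that $\rho$ remains small.

Let $\delta_1'$ be the value of $\delta'$ for $\delta=\delta_1/4$, with $\delta_1$ from Proposition~\ref{p:cut}. Put $\tau_0:=(\delta_1'/2)^{\Gamma+2}/4$.
Take $\eps\leq\delta_1/4$ much smaller than $\tau_0^2$, and assume $\xi\leq\eps$. Add $s=\lfloor\eps r_1\rfloor$ columns to $\mathcal C_1$, choosing each
with probability proportional to the current $|h_q|^2$, and postpone the discarding of rows. By \eqref{eq:min}, the energy stays between $\En_1/2$ and $\En_1$.
Let $Q$ be the projection onto the resulting space, of dimension $r_2:=r_1+s$. We extend all vectors by zeros to $\R^X$.
Call $S\subset X_1$ {\it balanced} if both $S$ and $X_1\setminus S$ have at least $\delta_1'|X_1|$ elements.

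\smallskip

{\bf(3)} {\it For a fixed balanced $S$, we have $\cut_Q(S)\geq\tau_0s/4$ with probability at least $1-\exp(-c\tau_0^2s)$.}

Let $D$ be the coordinate projection onto $S$. When a unit vector $v$ orthogonal to the range of the current projection $Q'$ is added, the cut changes by
\begin{equation}\label{eq:inc}
|Dv|^2(1-|Dv|^2)-2|Q'Dv|^2\in[-1/2,1/2].
\end{equation}
If the initial cut exceeds $2s$, there is nothing to prove. Otherwise it never exceeds $3s$.

The first term is at least $\frac12\min(|Dv|^2,|v-Dv|^2)$. For half of the columns the minimum is attained on the same side of the partition.
Shrinking to these columns and to this side, we get from \eqref{eq:min} that the first term has conditional mean at least $\tau_0$.

Next, $|Q'Dv|^2=\ip{Zv}{v}$, where $Z=(\Id-Q')DQ'D(\Id-Q')$ is a positive semidefinite contraction whose trace is the current cut.
So its conditional mean is at most $(2/\En_1)\sum_{l\leq3s}\sigma_l(H_1)^2$. Add to $\mathcal C_1$ the columns given by Theorem~\ref{t:GS} for $H_1$, with $d=3s$ and
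$u=\lceil\sqrt\eps\,r_1\rceil$. Then \eqref{eq:min} shows that $\sum_{l>3s}\sigma_l(H_1)^2\geq(1-C\sqrt\eps)\En_1$.
Hence \eqref{eq:inc} has conditional mean at least $\tau_0-C\sqrt\eps\geq\tau_0/2$, and Azuma's inequality gives (3).

\smallskip

{\bf(4)} {\it Given $\gamma>0$, if $B$ is large then $\hs{(\Id-P)Q}^2\leq\gamma r_1$ with probability at least $1/2$.}

We have $V_1\subset V$, and the columns of $H_1$ differ from those of $H$ by vectors of $V$. So $\hs{(\Id-P)H_1}^2\leq\En\leq2\En_1/B$.
Let $y_j$ be the $j$-th chosen column of $H_1$, divided by its distance to the span of the previously chosen ones.
The matrix $Y_*$ with columns $y_1,\dots,y_s$ has $\det Y_*^TY_*=1$. The sampling rule gives $\Exp|y_j|^2\leq2$ and $\Exp|(\Id-P)y_j|^2\leq4/B$.
So with probability at least $1/2$ we have $\hs{Y_*}^2\leq8s$ and $\hs{(\Id-P)Y_*}^2\leq16s/B$.
In that case at most $Cs/\log(1/t)$ singular values of $Y_*$ are below $t\in(0,1)$, and
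$$\hs{(\Id-P)Q}^2\leq Cs/\log(1/t)+16s/(Bt^2).$$
Taking $t=B^{-1/4}$ proves (4).

\smallskip

{\bf(5)} By Lemma~\ref{l:net} for the frame $P$, the matrices $\Phi({\bf 1}_S)$ with balanced $S$ have a $\gamma\sqrt{r_1}$-net of cardinality
at most $\exp(C_{\gamma,B}\,\rho(P)r_1)$. If $\rho(P)$ is small enough, we can fix an outcome for which (4) holds and (3) holds on this net.

By (4), there is a projection $\widetilde Q\preceq P$ of rank $r_2$ with $\hs{Q-\widetilde Q}^2\leq2\gamma r_1$.
The cut of $S$ in $\widetilde Q$ equals $\tr(U-U^2)$, where $U$ is a compression of $\Phi({\bf 1}_S)$. It follows that
$\cut_Q(S)\geq\tau_0s/4-C\sqrt\gamma\,r_1$ for {\it all} balanced $S$.

Now discard the $o(|X|)$ rows having a large entry in an added column, and let $\widehat Q$ be the frame of the resulting configuration. It is tame.
By (1) with $\delta\leq\gamma/(2B)$, the discarded rows have weight at most $\gamma r_1$ in $P$, hence $O(\gamma r_1)$ in $Q$. So $\hs{\widehat Q-Q}^2\leq C\gamma r_1$.
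By (1) for $\mathcal C_1$, a set of fewer than $\delta_1'|X_1|$ rows has $\widehat Q$-weight at most $\delta_1r_1/4+s+C\sqrt\gamma\,r_1<\delta_1r_2$.
Thus, for small $\gamma$, every set with $\widehat Q$-weight in $[\delta_1r_2,(1-\delta_1)r_2]$ is balanced, and its cut in $\widehat Q$ is at least $\tau r_2$, where $\tau:=\tau_0\eps/20$.
Finally, by Lemma~\ref{l:rho},
$$\rho(\widehat Q)\leq C\sqrt\gamma+C\sqrt B\,\rho(P)^{1/6}.$$

The constants $\tau_0,\eps,\tau$ depend only on $\Gamma$. Choose the others in the order $\gamma$, $B$, $\delta$, $\xi$, $\kappa$, $c_0$.
By (2), $\rho(P)$ is then as small as we need in terms of $\gamma$ and $B$, so that $\rho(\widehat Q)\leq\rho(\tau)$.
This contradicts Proposition~\ref{p:cut} and proves the claim. \qed

\section{Proof of the main theorem}\label{s:final}

If $\omega(A)>n^{-p}$, then the rows of $A$ form an $n^p$-stable family. Expanding $N-n$ of them in the basis formed by the others, we get
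an $n^p$-stable $(N-n)\times n$ matrix. So Theorem~\ref{t:main} is a consequence of the following statement.

\begin{theor}\label{t:stable}
For every $\alpha\geq1$ and all large $n$, there is no $n^\alpha$-stable $n\times n$ matrix.
\end{theor}

Assume that $M_0$ is such a matrix. Below, constants may depend on $\alpha$.

\subsection{Large entries on three scales}

We take a minor whose entries are as small as possible for its size. Proposition~\ref{p:key} makes its typical entry much smaller,
while extremality forces entries of the former magnitude to survive in every large submatrix. We do this three times.

\begin{lemma}\label{l:levels}
There are constants $0<\theta_l\leq\eps_l$, $l=1,2,3$, with $\eps_{l+1}=\theta_l/100$, a square minor $M$ of $M_0$ of size $m\geq\sqrt n$, and numbers $h_1,h_2,h_3>0$
with the following properties. Put $Q_l:=n^{\theta_l/2}$ and $p_l:=n^{-\eps_l}$. Then for each $l$:
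\begin{itemize}
\item[\rm(a)] at most a fraction $Q_l^{-2}$ of the entries of $M$ exceed $h_l/Q_l$ in modulus;
\item[\rm(b)] in each submatrix with at least $m/Q_l^2$ rows and at least $m/Q_l^2$ columns, at least a fraction $p_l$ of the entries have modulus at least $h_l$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\Psi_l(M'):=\sum\min(1,(M'_{ij}/h_l)^2)$. We construct square minors $M_i$ of sizes $m_i$, $i=0,\dots,3$, together with costs
$$b_i(M'):=\max\Big(\frac{m_i}{{\rm size}(M')},\ \max_{1\leq l\leq i}\frac{\Psi_l(M')}{\Lambda_{l,i}}\Big),$$
defined on square minors of $M_0$ of size at most $m_i$. Set $\theta_0:=1/10$. We will have $b_i(M_i)=1$ and, for $1\leq l\leq i$,
$$\Psi_l(M_l)\leq m_l^2n^{-8\theta_l},\qquad\Lambda_{l,i}\geq\Lambda_{l,l}=m_l^2n^{-4\theta_l}.$$

Given stage $i$, put $\eps=\eps_{i+1}:=\theta_i/100$, $a:=\lfloor n^{\eps/5}\rfloor$ and $\Gamma:=16\alpha/\theta_i$.
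For a minor $M'$ of size $s$, let $q(M')$ be the $\lceil n^{-\eps}s^2\rceil$-th largest modulus of its entries.
Choose $M^*$ minimizing $q\,b_i^\Gamma$, with values $q^*$ and $b^*$. Then $q^*\leq q(M_i)$, and $b^*\leq n^{\theta_i/8}$ because $q\in[n^{-\alpha},n^\alpha]$.
For $i\geq1$, the bound on $\Psi_i(M_i)$ gives $q^*\leq h_in^{-3\theta_i}$. We will take $h_{i+1}\leq q^*$, so by induction
\begin{equation}\label{eq:q}
q^*\leq h_ln^{-3\theta_l},\qquad 1\leq l\leq i.
\end{equation}

Remove the quarter of the rows and the quarter of the columns of $M^*$ with the most entries above $q^*$. What remains, divided by $q^*$, satisfies the
assumptions of Proposition~\ref{p:key}. Apply it with exponent $2\Gamma$; after multiplying back by $q^*$ we get $\eta$ and a minor $M_{i+1}$.
By \eqref{eq:q}, $\Psi_l(M_{i+1})\leq2\Psi_l(M^*)+\Lambda_{l,i}$ for $l\leq i$. Hence
$$b_i(M_{i+1})\leq\bar b:=3b^*/\eta\leq n^{\theta_i/4}.$$
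Put $h_{i+1}:=q^*(\eta/3)^\Gamma n^{-4\theta\Gamma}$, where $\theta=\theta_{i+1}$ is a small constant. Then
$$\Psi_{i+1}(M_{i+1})/m_{i+1}^2\leq2a^{-3}+a^{-c(2\Gamma)}\,9^\Gamma n^{8\theta\Gamma}\leq n^{-8\theta}.$$
Set $\Lambda_{l,i+1}:=\bar b\Lambda_{l,i}$ for $l\leq i$. Then $b_{i+1}(M_{i+1})=1$ and $b_i\leq\bar b\,b_{i+1}$. By the choice of $M^*$,
\begin{equation}\label{eq:robust}
q(M')\geq h_{i+1}\quad\mbox{whenever}\quad b_{i+1}(M')\leq n^{4\theta}.
\end{equation}

Let $M:=M_3$. Then $b_l(M)\leq n^{\theta_l/2}$ for $l=0,\dots,3$. So $m\geq\sqrt n$ and $\Psi_l(M)\leq m^2n^{-2\theta_l}$, which gives (a).
A square submatrix of size at least $m/Q_l^2$ has $b_l\leq n^{2\theta_l}$, so \eqref{eq:robust} gives (b) for it. The rectangular case follows by averaging.
\end{proof}

\subsection{Prescribing a zero pattern}

Let $M$ be as in Lemma~\ref{l:levels}. Call an entry {\it $l$-heavy} if its modulus is at least $h_l$, and {\it $l$-light} if it is at most $h_l/Q_l$.
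Put $k:=\lfloor Q_3^{1/100}\rfloor$ and $\lambda:=\log n$, and note that $Q_{l+1}\leq1/p_{l+1}=Q_l^{1/50}$.
The moduli of entries, and their ratios, fall into $O(\lambda)$ dyadic intervals.

The three scales play different roles. The third supplies $k$ rows on which certain columns, called vertices, look like coordinate vectors.
The second supplies, for each vertex, many rows which see only that vertex. The first joins two such rows into an equation which
ties two vertices together. Tying several vertices to one centre then adds up the corresponding coordinate vectors.

\begin{proof}[Proof of Theorem~\ref{t:stable}]
Discard every row and column which, for some $l$, has more than $m/Q_l$ entries that are not $l$-light. By (a), we lose $o(m)$ of them. By (b),
\begin{equation}\label{eq:heavy}
\parbox{12cm}{for any set $S$ of at least $m/Q_l^2$ rows, all but at most $m/Q_l^2$ columns have at least $p_l|S|$ entries in $S$ which are $l$-heavy;}
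\end{equation}
and the same holds with rows and columns interchanged.

{\bf(1)} {\it Types.} At least $m/2$ rows have $p_3m/2$ or more $3$-heavy entries. Choose $g_1,\dots,g_k$ among them independently and uniformly.
Among the columns which are $3$-heavy in $g_a$, the expected proportion failing to be $3$-light in every $g_b$, $b\neq a$, is at most $2k/Q_3$.
So there is an outcome in which all $k$ proportions are at most $1/2$; the rows are then distinct. By the pigeonhole principle there are $t_a\geq h_3$ and sets $Y_a$ of at least
$p_3m/(C\lambda)$ columns such that, for $v\in Y_a$,
$$t_a\leq|M_{g_av}|\leq2t_a,\qquad M_{g_bv}\mbox{ is $3$-light for }b\neq a.$$
Let $Y_0$ be the set of columns which are $3$-light in all the rows $g_a$. Then $|Y_0|\geq m/2$.

{\bf(2)} {\it Vertices.} By \eqref{eq:heavy}, at least half of the columns of each $Y_a$ have $p_2m/2$ or more $2$-heavy entries. Choose $k$ of these at random from each $Y_a$, and call them
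vertices of type $a$. A given row fails to be $2$-light at a random vertex with probability at most $C\lambda/(p_3Q_2)=o(k^{-4})$.
As in (1), we can fix an outcome in which the $k^2$ vertices are distinct and, for each vertex $v$, half of the rows that are $2$-heavy at $v$ are $2$-light at all other vertices.
Remove $g_1,\dots,g_k$ and the at most $k^2m/Q_1$ rows which are not $1$-light at every vertex.
Applying the pigeonhole principle twice, we obtain $t\geq h_2$, a set $\mathcal V$ of at least $k^2/(C\lambda)$ vertices, and disjoint sets $X_v$, $v\in\mathcal V$, of at least
$p_2m/(C\lambda)$ rows such that, for $f\in X_v$,
$$t\leq|M_{fv}|\leq\min(2t,h_1/Q_1),\qquad M_{fv'}\mbox{ is $2$-light for }v'\in\mathcal V\setminus\{v\}.$$

{\bf(3)} {\it Links.} A {\it link} between distinct $v,v'\in\mathcal V$ consists of a column $j\in Y_0$ and rows $f\in X_v$, $f'\in X_{v'}$,
such that $M_{fj}$ and $M_{f'j}$ are $1$-heavy and the numbers
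$$\gamma:=M_{fv}/M_{fj},\qquad\gamma':=M_{f'v'}/M_{f'j}$$
satisfy $1/2\leq|\gamma'/\gamma|\leq2$. Take a maximal family of links, with at most one link for each pair of vertices, in which the rows of each link
are $1$-light at the column of every other link. It has at most $k^4$ members.

Remove from each $X_v$ the rows which are not $1$-light at all columns of the family, and from $Y_0$ the columns which are not $1$-light in all of its rows.
Each set loses $O(k^4m/Q_1)$ elements, so at least $m/Q_1^2$ rows remain in each $X_v$. By \eqref{eq:heavy}, some remaining column $j$ has a $1$-heavy entry
in a remaining row $f_v\in X_v$, for every $v\in\mathcal V$. For a set $\mathcal V'$ of at least $k^2/(C\lambda^2)$ vertices, the numbers $|M_{f_vv}/M_{f_vj}|$ lie in one dyadic interval.
Any two vertices of $\mathcal V'$ are already linked, since otherwise the family could be extended.

{\bf(4)} {\it The pattern.} Put $d:=\lfloor\sqrt k\rfloor$. At least $d+1$ types have $d$ or more vertices in $\mathcal V'$; say, the types $1,\dots,d+1$.
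Choose distinct vertices $v_{ab}\in\mathcal V'$ of type $a$, for $a,b\leq d$, and $c_1,\dots,c_d\in\mathcal V'$ of type $d+1$.
For $e=(a,b)$, let $(j_e,f_e,f_e')$ be the link between $v_e$ and $c_b$, with ratios $\gamma_e,\gamma_e'$. Put $\kappa_e:=\gamma_e'/\gamma_e$.

For $\Omega\subset[d]^2$, let $M^\Omega$ be the minor of $M$ with rows $g_1,\dots,g_d$, columns $c_1,\dots,c_d$, and pivots
$$I=\{f_e,f_e':e\in\Omega\},\qquad J=\{v_e,j_e:e\in\Omega\}.$$
Its $b$-th column is the restriction of $Mu$ to $g_1,\dots,g_d$, where $u$ is supported on $J\cup\{c_b\}$, $u_{c_b}=1$, and $Mu$ vanishes on $I$.
Write $u_{j_e}=\gamma_ez_e$. For $e=(a,b')\in\Omega$, divide the equation of row $f_e$ by $M_{f_ev_e}$, and that of row $f_e'$ by $M_{f_e'c_{b'}}$. They become
$$z_e+u_{v_e}+\ldots=0,\qquad z_e/\kappa_e+u_{c_{b'}}+\ldots=0.$$
In the omitted terms, the coefficients of the other vertex variables are at most $1/Q_2$. Those of the other $z_{e'}$ are at most
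$(h_1/Q_1)(2t/h_1)/t=2/Q_1$. There are $O(d^2)$ such terms. Hence $z_e=O(1)$ and
$$u_{v_e}=\kappa_e{\bf 1}_{b'=b}+O(d^2/Q_2).$$
Also $|\gamma_e|\leq1$, so all coordinates of $u$ are bounded. In row $g_a$, every column of $J\cup\{c_b\}$ other than the vertices of type $a$ is $3$-light. Therefore
\begin{equation}\label{eq:pattern}
M^\Omega_{ab}/t_a=x_{ab}{\bf 1}_{(a,b)\in\Omega}+O(d^3/Q_3),\qquad x_{ab}:=\kappa_{ab}M_{g_av_{ab}}/t_a.
\end{equation}
The error is $o(1)$. The numbers $x_{ab}$ do not depend on $\Omega$, and $1/2\leq|x_{ab}|\leq4$.

{\bf(5)} Let $R$ be the matrix $(x_{ab})$ with independent random signs. Then $\hs{R}^2\geq d^2/4$ and $\Exp\,\tr(RR^T)^2\leq Cd^3$.
By H\"older's inequality, for some choice of signs
$$\|R\|_*\geq\hs{R}^3\big/\big(\tr(RR^T)^2\big)^{1/2}\geq cd^{3/2}.$$
Take for $\Omega$ either the set of plus signs or the set of minus signs. For one of these choices, the matrix $(M^\Omega_{ab}/(5t_a))$ has trace norm at least $cd^{3/2}$,
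by \eqref{eq:pattern}. Its entries lie in $[-1,1]$. It is a minor of $M_0$ with polynomially rescaled rows, so it is $d^{\alpha'}$-stable for some $\alpha'$ depending only on $\alpha$.
This contradicts Proposition~\ref{p:trace}.
\end{proof}

\begin{rem}
The proof is effective, but the exponents $\theta_l$ decrease very quickly with $\alpha$, and we have not tried to extract a rate from it.
It would be interesting to prove a bound $\exp(-n^c)$ for all matrices, as a next step towards \eqref{eq:BW}.
The greedy approximation in Lemma~\ref{l:greedy} seems too weak for this purpose.
\end{rem}

\end{document}
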